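\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\iu}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[The Sobolev threshold for wave-packet scattering]
{A short proof of the sharp Sobolev threshold\\ for wave-packet scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Getter and Trapasso proved that a scattering transform whose channels have
transverse width $2^{\beta j}$ at frequency $2^j$, with $0\le\beta<1$, is
Lipschitz stable under deformations on $H^{1-\beta}(\R^2)$ and on no Sobolev
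space of lower order. We give a short, self-contained proof of both statements.
The main step is to replace the deformation near each point by a translation,
which commutes with the filters, and then to integrate over the point. This takes
the place of the bilinear multiplier estimates, paraproducts and flow argument of
the original proof. The hypotheses also become weaker: stability needs three
derivatives of the multipliers instead of four, and instability holds for every
subordinate Parseval filter bank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
We write $\wh f(\xi)=\int e^{-2\pi\iu x\cdot\xi}f(x)\,dx$ and
$\jp{x}=(1+|x|^2)^{1/2}$. The norm of $L^2(\R^2)$ is $\|\cdot\|$, and
$\|f\|_{H^s}=\|\jp\xi^s\wh f\|$, $\|f\|_{\dot H^s}=\||\xi|^s\wh f\|$.
Operators act componentwise on countable families of functions, and the norm of a
family is the $\ell^2$ norm of the norms of its members.

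Fix $0\le\beta\le\alpha\le1$ with $\beta<1$, and $0<\eps_0<1/32$. The wave-packet
covering of \cite{BV}, in the form used in \cite{GT}, consists of the disc
$\{|\xi|<4\}$ and the rectangles
\[
Q_i=\bigl\{\bigl(2^{j-1}+(m+u)2^{\alpha j}\bigr)e_i+v\,2^{\beta j}e_i^\perp:
\ -\eps_0<u<1+\eps_0,\ |v|<1+\eps_0\bigr\}.
\]
Here $i=(j,m,\ell)$ runs over the set $I$ of integer triples with $j\ge1$,
$0\le m\le\lceil2^{(1-\alpha)j-1}\rceil$ and
$0\le\ell\le\lceil10\cdot2^{(1-\beta)j}\rceil$, and $(e_i,e_i^\perp)$ is the
standard basis rotated by the angle $\frac{\pi\ell}5\,2^{(\beta-1)j}$. Let $I_j$
be the finite set of indices with first entry $j$. For $i\in I_j$ and $\xi\in Q_i$
we have $(\frac12-\eps_0)2^j<\xi\cdot e_i<(3+\eps_0)2^j$ and
$|\xi\cdot e_i^\perp|<(1+\eps_0)2^{\beta j}$. Hence
\begin{equation}\label{geom}
2^{j-2}<\xi\cdot e_i\le|\xi|<2^{j+2},\qquad
|\xi\cdot e_i^\perp|<2^{\beta j+1}\qquad(\xi\in Q_i,\ i\in I_j).
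\end{equation}
We use nothing else about the rectangles.

A \emph{bank} is a family of filters $\chi,\psi_i\in L^1\cap L^2$, $i\in I$, such that
\[
\supp\wh\chi\subset\{|\xi|<4\},\qquad \supp\wh\psi_i\subset Q_i,\qquad
|\wh\chi|^2+\sum_{i\in I}|\wh\psi_i|^2=1\quad\text{a.e.}
\]
Put $W_0f=f*\chi$ and $W_jf=(f*\psi_i)_{i\in I_j}$ for $j\ge1$. Then
$W=(W_j)_{j\ge0}$ is an isometry. The propagator, the scattering transform and its
first layer are
\[
Uf=(|f*\psi_i|)_{i\in I},\qquad Sf=(W_0U^nf)_{n\ge0},\qquad S_1f=W_0Uf .
\]
A Lipschitz field $\tau\colon\R^2\to\R^2$ acts by $L_\tau f(x)=f(x-\tau(x))$. Its
Lipschitz constant is $\|D\tau\|_\infty$. We write $[T,L]=TL-LT$.

\subsection{The theorems}

\begin{theorem}[Stability]\label{A}
Suppose that for some $A$ and $j_0\ge1$ the weak derivatives of the multipliers satisfy
\begin{equation}\label{reg}
\Bigl(\sum_{i\in I_j}|\partial^\nu\wh\psi_i|^2\Bigr)^{1/2}\le A\,2^{-\beta j|\nu|}
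\quad\text{a.e.}\qquad(j\ge j_0,\ 1\le|\nu|\le3).
\end{equation}
Let $s=1-\beta$ and $0<\kappa<1$. There are constants $C,C'$ such that, for all
$f\in H^s$ and all $\tau\in W^{1,\infty}(\R^2;\R^2)$ with $\|D\tau\|_\infty\le\kappa$,
\[
\|SL_\tau f-Sf\|\le C\eps\sum_{n\ge0}\|U^nf\|_{H^s}\le C'\eps\,\|f\|_{H^s},
\qquad \eps:=\|\tau\|_\infty+\|D\tau\|_\infty .
\]
In particular, the same bounds hold for every finite-depth truncation of $S$.
\end{theorem}

\begin{theorem}[Instability]\label{B}
There are a field $\sigma\in C_c^\infty(\R^2;\R^2)$, a number $\lambda_0$, and
Schwartz functions $f_\lambda$ with $\|f_\lambda\|=1$ and compact Fourier support,
such that for every bank and every $\lambda\ge\lambda_0$,
\begin{equation}\label{lower}
\|S_1L_{\tau_\lambda}f_\lambda-S_1f_\lambda\|\ge\tfrac12,\qquad
\|[W,L_{\tau_\lambda}]f_\lambda\|\ge\tfrac12,\qquad
\text{where }\tau_\lambda=\lambda^{\beta-1}\sigma .
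\end{equation}
Moreover, fix an integer $m\ge0$, and $\gamma\ge0$, $0<\kappa<1$. Suppose that
$\omega\colon[0,1]\to[0,\infty)$ satisfies
\[
\|S_1L_\tau f-S_1f\|\le\omega(\|\tau\|_{C^m})\,\|f\|_{H^\gamma}
\]
for all Schwartz $f$ and all $\tau\in C_c^\infty$ with $\|\tau\|_{C^m}\le1$ and
$\|D\tau\|_\infty\le\kappa$. Then
\[
\liminf_{t\downarrow0}\ \omega(t)\,t^{-\gamma/(1-\beta)}>0 .
\]
In particular, if $\gamma<1-\beta$, no such estimate with $\omega(t)=Ct$ holds for
$S_1$, and hence none holds for $S$.
\end{theorem}

\subsection{Previous results}
Mallat \cite{M} introduced the scattering transform and proved its deformation
stability for wavelets, which correspond to $\beta=1$. Nicola and Trapasso
\cite{NT} lowered the regularity required of the deformation. For other filters,
Wiatowski and B\"olcskei \cite{WB} and Czaja and Li \cite{CL} deduced stability on
restricted classes of inputs from the nonexpansiveness of $S$. That argument gives
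a Lipschitz bound on $H^1$, but not below it.

The threshold $1-\beta$ is due to Getter and Trapasso \cite{GT}. They prove
Theorem~\ref{A} assuming \eqref{reg} for $1\le|\nu|\le4$, together with
$\wh\psi_i\in W^{4,\infty}$ in the generations $j<j_0$
\cite[Theorem 1.3, Corollary 1.4]{GT}. They prove the lower bounds \eqref{lower}
along $\lambda=2^j$, with examples and a positive constant that depend on the bank,
and they prove the statement on $\omega$ with $\limsup$ in place of $\liminf$
\cite[Theorem 1.1, Corollary 1.2]{GT}. For these results they impose two further
conditions on the filters: a lower bound (AC) and a gradient bound (R). To our
knowledge, theirs is the only previous proof.

\subsection{What is new}
Theorems \ref{A} and \ref{B} contain these four statements of \cite{GT}, under
weaker hypotheses. Our main contribution is the simpler proof.

The difficult part of \cite{GT} is the estimate for one layer, which occupies
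Section~7 there. It uses a vector-valued Coifman--Meyer theorem, Bony's
paraproducts, separate kernel estimates for the low generations and for the low-pass
filter, conjugation along the path $\mathrm{Id}-t\tau$, bounds for composition
operators on fractional Sobolev spaces, and several limiting arguments. We replace
all of these by Lemma~\ref{freeze}, applied twice. Its proof uses Plancherel's
theorem, the Leibniz rule, the fundamental theorem of calculus and a change of
variables.

For instability, \cite{GT} inverts one multiplier locally, treats affine
deformations, and then passes to compactly supported deformations and Schwartz
inputs by tightness and density. We apply one cut-off shear to the modulations of
one function, and use all channels that meet its spectrum. Nothing is inverted, so
(AC) and (R) are not needed.

Three ideas are kept from earlier work, and are proved again here. The reduction
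of the cascade to one layer is Mallat's \cite[Lemma 2.13]{M}. The decay of Sobolev
norms by demodulation is from \cite[Section 6]{GT}, which builds on \cite{FG}. The
idea of moving a packet transversally out of its channel is from
\cite[Section 5]{GT}. Lemma~\ref{freeze} adapts the classical method of freezing
coefficients. For localization combined with Fourier estimates in the study of
commutators, see for example \cite{H}. A local comparison with translations also
appears, for random dyadic shifts on the line, in \cite{C}.

\section{Two standard facts}

\subsection*{Deformations}
Let $\delta=\|D\tau\|_\infty<1$. By the contraction principle, $x\mapsto x-\tau(x)$
is a bi-Lipschitz bijection of $\R^2$. Its Jacobian lies between $(1-\delta)^2$ and
$(1+\delta)^2$, so
\begin{equation}\label{cv}
(1+\delta)^{-1}\|u\|\le\|L_\tau u\|\le(1-\delta)^{-1}\|u\| .
\end{equation}
Let $u$ be $C^1$, possibly vector-valued, and let $c\in\R^2$ be a constant.
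Integrating along the segment from $x-c$ to $x-\tau(x)$ gives the pointwise bound
\begin{equation}\label{ftc}
|L_\tau u-L_cu|\le|\tau-c|\int_0^1L_{t\tau+(1-t)c}\,|\nabla u|\,dt .
\end{equation}
Each field $t\tau+(1-t)c$ has Lipschitz constant at most $\delta$. Taking $c=0$ and
using \eqref{cv}, we get
\begin{equation}\label{crude}
\|L_\tau u-u\|\le(1-\delta)^{-1}\|\tau\|_\infty\|\nabla u\| .
\end{equation}

\subsection*{The modulus}
For $0<s\le1$, $u\in H^s$ and any $\eta\in\R^2$,
\begin{equation}\label{mod}
\bigl\||u|\bigr\|_{\dot H^s}^2\le\int|\xi-\eta|^{2s}\,|\wh u(\xi)|^2\,d\xi .
\end{equation}
Indeed, replacing $u$ by $e^{-2\pi\iu\eta\cdot x}u$ reduces this to $\eta=0$. For
$s=1$ it then follows from $|\nabla|u||\le|\nabla u|$. For $s<1$ it follows from
$\bigl||a|-|b|\bigr|\le|a-b|$ and the formula
$\|u\|_{\dot H^s}^2=c_s\iint|u(x)-u(y)|^2|x-y|^{-2-2s}\,dx\,dy$.

\section{The freezing lemma}

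\begin{lemma}\label{freeze}
Let $T$ be the Fourier multiplier with symbol $a\colon\R^2\to\C^n$. Suppose that
for some $M,r>0$ the weak derivatives of $a$ satisfy
$|\partial^\nu a|\le Mr^{|\nu|}$ for $0\le|\nu|\le3$. If
$\delta=\|D\tau\|_\infty\le\kappa<1$, then every $h\in L^2$ with compact Fourier
support satisfies
\[
\|[T,L_\tau]h\|\le C\,r\,\delta\,\|\nabla h\| ,
\]
where $C$ depends only on $M$ and $\kappa$, and not on $n$.
\end{lemma}

\begin{proof}
Replacing $h$, $\tau$, $a$ by $h(r\,\cdot)$, $r^{-1}\tau(r\,\cdot)$, $a(\cdot/r)$,
we may assume that $r=1$. For $z\in\R^2$ put $w_z(x)=\jp{x-z}^{-1}$. We first note that
\begin{equation}\label{weight}
\|w_z^k\,Tu\|\lesssim\|w_z^k\,u\|\qquad(u\in L^2,\ k=2,3).
\end{equation}
By translation invariance it suffices to take $z=0$. By the Leibniz rule and the
Cauchy--Schwarz inequality in $\C^n$, the map $v\mapsto\overline a\cdot v$ is
bounded from $H^k(\R^2;\C^n)$ to $H^k(\R^2)$, uniformly in $n$. By Plancherel's
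theorem this says that $\|\jp x^kT^*v\|\lesssim\|\jp x^kv\|$, and \eqref{weight} is
the dual inequality.

Now freeze $\tau$ at $z$: put $E_z=L_\tau-L_{\tau(z)}$ and $z'=z-\tau(z)$. For
$0\le t\le1$ let $\tau_t=t\tau+(1-t)\tau(z)$. The map $x\mapsto x-\tau_t(x)$ is
$2$-Lipschitz and sends $z$ to $z'$, so $w_z\le2L_{\tau_t}w_{z'}$. Also
$|\tau-\tau(z)|\,w_z\le\delta$. For smooth $u$, \eqref{ftc} therefore gives
\[
w_z^3\,|E_zu|\le4\delta\int_0^1L_{\tau_t}\bigl(w_{z'}^2|\nabla u|\bigr)\,dt ,
\]
and \eqref{cv} yields
\begin{equation}\label{local}
\|w_z^3\,E_zu\|\lesssim\delta\,\|w_{z'}^2\nabla u\| .
\end{equation}

The translation $L_{\tau(z)}$ commutes with $T$. Hence $[T,L_\tau]=TE_z-E_zT$ for
every $z$. The functions $h$ and $Th$ are smooth and $\nabla Th=T\nabla h$, so
\eqref{weight} and \eqref{local} give
\[
\|w_z^3\,[T,L_\tau]h\|\lesssim\|w_z^3\,E_zh\|+\delta\,\|w_{z'}^2\,T\nabla h\|
\lesssim\delta\,\|w_{z'}^2\nabla h\| .
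\]
Square this and integrate over $z\in\R^2$. For every $x$ we have
$\int w_z(x)^6\,dz=\pi/2$, while
$\int w_{z'}(x)^4\,dz=\|L_\tau(w_x^2)\|^2\le\pi(1-\kappa)^{-2}$ by \eqref{cv}.
The lemma follows from Tonelli's theorem.
\end{proof}

\section{Proof of Theorem \ref{A}}

Write $L=L_\tau$. Implicit constants depend only on $A$, $j_0$, $\beta$ and $\kappa$.

\subsection*{Step 1: one layer}
Define a linear operator $R=(R_j)_{j\ge0}$, bounded on $L^2$, by
\[
R_0=W_0(L-1),\qquad R_j=[W_j,L]\quad(j\ge1).
\]
We claim that
\begin{equation}\label{layer}
\|Rh\|\lesssim\eps\,\|h\|_{H^s}.
\end{equation}
Write $h=\sum_{k\ge0}h_k$, where $\wh h_0$ is the restriction of $\wh h$ to
$\{|\xi|<1\}$ and, for $k\ge1$, $\wh h_k$ is its restriction to
$\{2^{k-1}\le|\xi|<2^k\}$. Then $\|\nabla h_k\|\lesssim2^k\|h_k\|$. Split
$Rh_k=X_k+Y_k$, where $X_k$ keeps the blocks $R_jh_k$ with $|j-k|\le3$ and $Y_k$
keeps the others.

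\emph{Blocks with $|j-k|\le3$.} If $j\ge j_0$, the symbol of $W_j$ has norm at most
$1$ and satisfies \eqref{reg}. Lemma~\ref{freeze} with $r=2^{-\beta j}$ gives
\[
\|R_jh_k\|\lesssim\eps\,2^{k-\beta j}\|h_k\|\lesssim\eps\,2^{sk}\|h_k\| .
\]
If $j<j_0$, then $k$ is bounded, and the same estimate follows from \eqref{crude},
since $[W_j,L]=W_j(L-1)-(L-1)W_j$. Thus $\|X_k\|\lesssim\eps\,2^{sk}\|h_k\|$.

\emph{Blocks with $|j-k|\ge4$.} Fix $\phi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$
on the unit disc. Let $P_k$ be the multiplier with symbol $\phi(\xi)$ if $k=0$, and
$\phi(2^{-k}\xi)-\phi(2^{2-k}\xi)$ if $k\ge1$. Then $P_kh_k=h_k$. For $|j-k|\ge4$ we
have $W_jP_k=0$, by \eqref{geom} and the support condition on $\wh\chi$. For these
$j$ it follows that $W_jh_k=0$ and
\[
R_jh_k=W_jLh_k=W_j(LP_k-P_kL)h_k .
\]
Since $W$ is an isometry, Lemma~\ref{freeze} with $T=P_k$ and $r=2^{-k}$ gives
\[
\|Y_k\|\le\|[P_k,L]h_k\|\lesssim\eps\,\|h_k\| .
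\]

Each block index $j$ occurs in at most seven of the $X_k$. Therefore
\[
\|Rh\|\le\Bigl(7\sum_k\|X_k\|^2\Bigr)^{1/2}+\sum_k\|Y_k\|
\lesssim\eps\Bigl(\sum_k4^{sk}\|h_k\|^2\Bigr)^{1/2}+\eps\sum_k\|h_k\| .
\]
Both terms are $\lesssim\eps\|h\|_{H^s}$, the second by the Cauchy--Schwarz
inequality because $s>0$. This proves \eqref{layer}. Summing squares extends it to
families.

\subsection*{Step 2: decay with depth}
For $i\in I_j$ let $\eta_i=2^{j-2}e_i$. By \eqref{geom}, every $\xi\in Q_i$ satisfies
\[
|\xi-\eta_i|^2=|\xi|^2-2^{j-1}\xi\cdot e_i+4^{j-2}\le|\xi|^2-4^{j-2}\le\theta^2|\xi|^2,
\qquad\theta:=(1-2^{-8})^{1/2}.
\]
Let $q$ be a family with finite $H^s$ norm. Applying \eqref{mod} to $q*\psi_i$ with
$\eta=\eta_i$, and summing over $i$, gives
$\|Uq\|_{\dot H^s}\le\theta^s\|q\|_{\dot H^s}$. Also
$\|Uq\|\le2\|q\|_{\dot H^s}$, because every $\wh\psi_i$ vanishes on
$\{|\xi|\le\frac12\}$. So for $n\ge1$,
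\[
\|U^nf\|_{H^s}\le\|U^nf\|+\|U^nf\|_{\dot H^s}\le3\|U^{n-1}f\|_{\dot H^s}
\le3\theta^{s(n-1)}\|f\|_{H^s}.
\]
Summing over $n$ proves the second inequality of the theorem.

\subsection*{Step 3: the cascade}
Let $S_{<N}q=(W_0U^nq)_{0\le n<N}$. Thus $S_{<0}=0$ and
$S_{<N+1}q=(W_0q,\,S_{<N}Uq)$. Since $W$ is an isometry and the modulus is
$1$-Lipschitz, induction shows that every $S_{<N}$ is nonexpansive. Now
\[
S_{<N+1}Lq-S_{<N+1}q
=\bigl(R_0q,\ S_{<N}ULq-S_{<N}LUq\bigr)+\bigl(0,\ S_{<N}LUq-S_{<N}Uq\bigr).
\]
Because $L$ commutes with the modulus, $\|ULq-LUq\|^2\le\sum_{j\ge1}\|R_jq\|^2$.
So the first term on the right has norm at most $\|Rq\|$. The second term is the
left-hand side with $(N+1,q)$ replaced by $(N,Uq)$. Iterating and using
\eqref{layer}, we obtain
\[
\|S_{<N}Lf-S_{<N}f\|\le\sum_{n<N}\|RU^nf\|\lesssim\eps\sum_{n\ge0}\|U^nf\|_{H^s}.
\]
Letting $N\to\infty$ proves the first inequality of the theorem.\qed

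\begin{remark}
Under the hypotheses of \cite{GT}, condition \eqref{reg} holds with $j_0=1$ after
enlarging $A$. Step~1 then uses $\|\tau\|_\infty$ only for the block $R_0$. Omitting
that block gives
$\|([W_j,L_\tau]h)_{j\ge1}\|\lesssim\|D\tau\|_\infty\|h\|_{H^{1-\beta}}$, which is
the commutator estimate of \cite[Proposition 7.4]{GT}.
\end{remark}

\section{Proof of Theorem \ref{B}}

Fix $g$ with $\wh g\in C_c^\infty(\{|\xi|<\frac14\})$ and $\|g\|=1$. Choose a real
$\zeta\in C_c^\infty(\R^2)$ equal to $1$ on a disc so large that
$\|g\,\mathbf 1_{\{\zeta\ne1\}}\|\le\frac1{16}$. With $K=2^{12}$, put
\[
\sigma(x)=\bigl(Kx_2\zeta(x),\,0\bigr),\qquad
f_\lambda=e^{2\pi\iu\lambda x_1}g,\qquad
\tilde f_\lambda=e^{2\pi\iu(\lambda x_1-K\lambda^\beta x_2)}g .
\]
Write $L=L_{\tau_\lambda}$. Since $\beta<1$, by \eqref{crude} there is
$\lambda_0\ge5$ such that $\|D\tau_\lambda\|_\infty\le\frac13$ and
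$\|Lg-g\|\le\frac18$ for all $\lambda\ge\lambda_0$. For such $\lambda$, the identity
$Lf_\lambda=e^{2\pi\iu(\lambda x_1-K\lambda^\beta x_2\zeta(x))}Lg$ gives
\begin{equation}\label{shift}
\|Lf_\lambda-\tilde f_\lambda\|\le\|Lg-g\|+2\|g\,\mathbf 1_{\{\zeta\ne1\}}\|\le\tfrac14 .
\end{equation}

The Fourier supports of $f_\lambda$ and $\tilde f_\lambda$ lie in the discs $B$ and
$\tilde B$ of radius $\frac14$ centred at $(\lambda,0)$ and
$(\lambda,-K\lambda^\beta)$. No rectangle meets both discs. Indeed, suppose that
$\xi\in Q_i\cap B$ and $\eta\in Q_i\cap\tilde B$, with $i\in I_j$. Then
$2^j<4|\xi|<8\lambda$, and computing in the basis $(e_i,e_i^\perp)$ with
\eqref{geom} gives
\[
|\det(\xi,\eta)|\le2\cdot2^{j+2}\cdot2^{\beta j+1}\le2^{10}\lambda^{1+\beta}.
\]
But $\eta$ is within distance $\frac12$ of $\xi-(0,K\lambda^\beta)$, so
\[
|\det(\xi,\eta)|\ge K\lambda^\beta\xi_1-\tfrac12|\xi|\ge2^{11}\lambda^{1+\beta}-\lambda,
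\]
a contradiction.

Let $J=\{i\in I:Q_i\cap B\ne\emptyset\}$ and $Vf=(f*\psi_i)_{i\in J}$. All other
multipliers, including $\wh\chi$, vanish on $B$, so $\|Vf_\lambda\|=1$. We have just
shown that $V\tilde f_\lambda=0$, so $\|VLf_\lambda\|\le\frac14$ by \eqref{shift}.
By \eqref{cv},
\[
\|[W,L]f_\lambda\|\ge\|LVf_\lambda\|-\|VLf_\lambda\|\ge\tfrac34-\tfrac14=\tfrac12 .
\]

Next let $q=(|f_\lambda*\psi_i|)_{i\in J}$. Then $\|q\|=1$, and \eqref{mod} with
$\eta=(\lambda,0)$ gives $\|q\|_{\dot H^1}\le\frac14$. Since $|\wh\chi|=1$ on
$\{|\xi|\le\frac12\}$, Chebyshev's inequality yields
$\|W_0q\|^2\ge1-4\|q\|_{\dot H^1}^2\ge\frac34$. Keeping only the channels in $J$, we
conclude that
\[
\|S_1Lf_\lambda-S_1f_\lambda\|\ge\|W_0q\|-\|VLf_\lambda\|
\ge\tfrac{\sqrt3}2-\tfrac14>\tfrac12 .
\]
This proves \eqref{lower}.

Finally, for small $t>0$ take $\lambda=(\|\sigma\|_{C^m}/t)^{1/(1-\beta)}$. Then
$\lambda\ge\lambda_0$, $\|\tau_\lambda\|_{C^m}=t$ and
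$\|D\tau_\lambda\|_\infty\le\kappa$. Since
$\|f_\lambda\|_{H^\gamma}\le(2\lambda)^\gamma$, the first bound in \eqref{lower} gives
$\omega(t)\ge\frac12(2\lambda)^{-\gamma}=c\,t^{\gamma/(1-\beta)}$, with $c>0$
independent of $t$.\qed

\end{document}
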